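\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate,hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wh}{wh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\newcommand{\tg}{\widetilde G}
\newcommand{\tm}{\widetilde M}
\newcommand{\tR}{\widetilde R}
\newcommand{\sco}{\mathcal O}
\newcommand{\sch}{\mathcal H}
\newcommand{\scm}{\mathcal M}
\newcommand{\scs}{\mathcal S}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ba}{\mathbb A}
\newcommand{\bk}{\mathsf k}
\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bin}[1]{\binom{n}{#1}_{\!F}}

\newtheorem{Thm}{Theorem}[section]
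\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\title[Fourier coefficients in arbitrary residue characteristic]{Fourier Coefficients on Covers of General Linear Groups in Arbitrary Residue Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the unipotent orbit attached to every irreducible genuine representation of a Kazhdan--Patterson cover of $\GL_r$ over a $p$-adic field, with no condition on $p$. When the orbit is a rectangle with at least two rows, the corresponding functional is unique. For the theta representations we compute the dimension of every semi-Whittaker space and every coefficient of the local character expansion. Globally, we show that the orbit of an automorphic representation equals the orbit of each of its finite components.
\end{abstract}

\maketitle

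\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$ whose group $\mu_n$ of $n$th roots of unity has order $n$. Let $\tg_r$ be the $n$-fold cover of $G_r=\GL_r(F)$ defined by Kazhdan and Patterson \cite{KP84}, with twisting parameter $c$. The cover is \emph{tame} if $p\nmid n$, and \emph{wild} otherwise. Write $r=an+b$ with $0\le b<n$. Cai \cite{Cai} proved that the unipotent orbit attached to the theta representation $\Theta_r$ of a tame cover is $(n^ab)$, that the corresponding functional is unique if $b=0$, and that the global theta representation has the same orbit. The tame theory has since been extended. Karasiewicz, Okada and Wang \cite{KOW} treat theta representations of other groups, and Gao, Wang and Zou \cite{GWZ} find the orbit of every irreducible genuine representation of $\tg_r$ when $p\nmid n$.

Every global cover of degree $n>1$ has wild places, however. This leaves three questions.
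\begin{enumerate}[(1)]
\item How many functionals of each type does $\Theta_r$ carry when $p\mid n$?
\item What is the orbit of an arbitrary irreducible representation of a wild cover, and when is the functional unique?
\item How is the orbit of an automorphic representation related to those of its components?
\end{enumerate}

We begin with the first. For a composition $\lambda$ of $r$, the $\lambda$-semi-Whittaker functionals on $\pi$ form the dual of a twisted Jacquet module $J_{U,\psi_\lambda}(\pi)$. For a partition $\sco$, let $c_\sco(\pi)$ be the coefficient of $\sco$ in the local character expansion (Section \ref{sec:orbits}). Put
\[
d_r=\gcd(n,r-1+2cr),\qquad \kappa_r=d_r|d_r|^{-1/2},\qquad
\bin k=\sum_{\substack{\Sigma\subset\mu_n\\ \#\Sigma=k}}\ \prod_{\zeta\in\Sigma,\ \zeta'\in\mu_n-\Sigma}|\zeta-\zeta'|^{-1/2}.
\]
For a tame cover, $\kappa_r=d_r$ and the last number is the binomial coefficient.

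\begin{Thm}\label{thm:theta}
The following hold for every $p$.
\begin{enumerate}[\normalfont(1)]
\item If $\lambda=(r_1\cdots r_k)$, then $\dim J_{U,\psi_\lambda}(\Theta_r)=\kappa_r^{-1}\bin{r_1}\cdots\bin{r_k}$.
\item For every partition $\sco$ of $r$,
\[
c_\sco(\Theta_r)=\kappa_r^{-1}\sum_{(r_\zeta)}\ \prod_{\{\zeta,\zeta'\}}|\zeta-\zeta'|^{-(r_\zeta-r_{\zeta'})^2/2}.
\]
The product is over two-element subsets of $\mu_n$. The sum is over the families $(r_\zeta)_{\zeta\in\mu_n}$ of nonnegative integers whose nonzero terms are the parts of the transpose of $\sco$. Thus $c_\sco(\Theta_r)>0$ for $\sco\le(n^ab)$, and $c_\sco(\Theta_r)=0$ otherwise.
\item We have $\sco(\Theta_r)=(n^ab)$, with coefficient $\kappa_r^{-1}\bin b$. This equals $1$ if and only if $b=0$, or $b\in\{1,n-1\}$ and $d_r=n$.
\end{enumerate}
\end{Thm}

For example, when $n=4$ the representation $\Theta_2$ has $6$ independent Whittaker functionals if $p$ is odd, but $40$ if $F=\mathbb Q_2(\sqrt{-1})$.

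For the second question we use the classification of Kaplan, Lapid and Zou \cite{KLZ}. Each irreducible cuspidal representation $\rho$ of $\tg_d$ has a reducibility point $s_\rho>0$, and we put $n_\rho=1/s_\rho$. Up to twists of finite order, the irreducible representations are the $Z(\fm)$, where $\fm$ is a multiset of segments $\Delta=\{\rho,\rho\nu^{s_\rho},\rho\nu^{2s_\rho},\dots\}$ and $\nu=|\det|$.

\begin{Thm}\label{thm:general}
The following hold for every $p$.
\begin{enumerate}[\normalfont(1)]
\item Each $n_\rho$ is an integer. The representation $Z(\fm)$ is generic if and only if every segment $\Delta$ of $\fm$ has length $|\Delta|\le n_\rho$.
\item Write $|\Delta|=a_\Delta n_\rho+b_\Delta$ with $0\le b_\Delta<n_\rho$, and let $\sco_\Delta$ be the partition with $a_\Delta$ parts $n_\rho d$ and one part $b_\Delta d$. Then $\sco(Z(\fm))$ is the part-by-part sum $\sco_\fm=\sum_{\Delta\in\fm}\sco_\Delta$.
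\item If every $b_\Delta$ is zero, then $c_{\sco_\fm}(Z(\fm))=1$. In particular, if $\pi$ is irreducible and its orbit is $\sco=(k^m)$ with $m\ge2$, then $\dim J_{U_2(\sco),\psi_{U_2(\sco)}}(\pi)=1$.
\end{enumerate}
\end{Thm}

The Whittaker--Speh--Shalika representations of \cite{CFGK} are the automorphic representations with a rectangular orbit, globally and at the unramified places, and with unique functionals at those places. Cai showed that $\Theta_{mn}$ is one. It turns out that a single place decides the matter.

\begin{Thm}\label{thm:global}
Let $\Pi$ be an irreducible genuine space of automorphic forms on a Kazhdan--Patterson cover of $\GL_r(\ba)$, over a number field. Then $\sco(\Pi)=\sco(\Pi_v)$ for every finite place $v$. If one finite component has orbit $(k^m)$ with $m\ge2$, then $\Pi$ is a Whittaker--Speh--Shalika representation of type $(k,m)$, and its local functional is unique at every finite place.
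\end{Thm}

Some wild cases were known. Kazhdan and Patterson \cite{KP84} proved uniqueness of Whittaker models for $\Theta_n$, and for $\Theta_{n-1}$ on suitable covers, by a global argument. Cai deduced uniqueness of the $(n^m)$-semi-Whittaker model. The vanishing for $n=2$ is in \cite{FKS,Kap}. The wild Whittaker dimension is listed as a problem in \cite{SLi}.

We derive Theorem \ref{thm:theta} from an exact character formula, Theorem \ref{thm:char}. The shape of that formula is not ours. It is the character relation of the metaplectic correspondence \cite{KP86,FK} for the trivial representation, which Flicker and Kazhdan approach through the trace formula. The passage from such a relation to Whittaker dimensions also appears in \cite{FK}, and in the work of Zou \cite{Zou}, who uses the correspondence to evaluate $s_\rho$. Our proof is local, applies to all $n$, $r$ and $F$, and uses no part of the correspondence. The same is true of Theorem \ref{thm:general}, which removes the hypothesis $p\nmid n$ from the Kazhdan--Patterson case of \cite{GWZ}. We do not obtain the Whittaker dimension of $Z(\Delta)$ for $0<|\Delta|<n_\rho$ when $d>1$, and we say nothing about archimedean components.

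The ideas of the proofs are as follows. The character of $\Theta_r$ is the derivative of a trace of intertwining operators, in the manner of Arthur's weighted characters. By induction on $r$, this trace is an integral over monic polynomials of degree $r-1$, similar to the Dixon--Anderson integral. After the roots are replaced by their $n$th roots, the measure becomes Haar measure and the integral can be evaluated.

For Theorem \ref{thm:general} we restrict to the mirabolic subgroup. The highest derivative of a unitary representation becomes unitary after a shift by $\nu^{1/2}$, as in Bernstein's criterion \cite{Be}, and this forces $1/s_\rho$ to be an integer. A duality for highest derivatives, which goes back to Zelevinsky \cite{Ze}, then handles all multisegments. Uniqueness comes from an action of $\SL_2(F)$ on a finite-dimensional commutant. That argument is modelled on Howe's theory of rank \cite{Ho82} and on the study of Speh representations by Lapid and Mao \cite{LM}. Theorem \ref{thm:global} uses the Fourier expansion of Piatetski-Shapiro and Shalika, as did \cite[Chapter II]{KP84}.

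Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:theta} treats theta representations. Sections \ref{sec:local} and \ref{sec:global} prove Theorems \ref{thm:general} and \ref{thm:global}, and do not use the character formula for this.

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Notations}
Let $\fo$, $\varpi$, $q$ and $|\cdot|$ have their usual meanings, and fix a nontrivial additive character $\psi$. No result depends on this choice, and in Section \ref{sec:theta} we take its conductor to be $\fo$. Let $B=TU$ be the upper triangular subgroup, and let $T^n$ be the group of $n$th powers in $T$. A composition $\lambda$ gives a standard parabolic subgroup $P_\lambda$ with Levi factor $M_\lambda$. It also gives a character $\psi_\lambda$ of $U$, equal to $\psi$ on the simple root subgroups of $M_\lambda$ and trivial on the others. We write $G_r^{(n)}=\det^{-1}(F^{\times n})$, and $M^{(n)}$ for the product of these groups over the blocks of $M$.

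Representations of covers are genuine, and are smooth unless we pass to a Hilbert completion. Parabolic induction and Jacquet modules are normalized, while $J_{V,\xi}$ denotes plain coinvariants. We use the block-compatible cocycle of \cite{BLS} and three standard facts.
\begin{enumerate}[(C1)]
\item Unipotent subgroups lift canonically, compatibly with conjugation. The standard section is a homomorphism on $T^n$, compatible with conjugation by the normalizer of $T$. We view all these groups as subgroups of $\tg_r$.
\item The preimage of a block $G_{r_i}$ is $\tg_{r_i}$, and $\tm^{(n)}$ is the product of the $\tg^{(n)}_{r_i}$ with $\mu_n$ amalgamated.
\item Let $E=\prod E_j$ be an \'etale subalgebra of degree $r$ of the matrix algebra. Lifts of $x,y\in E^\times$ have commutator $(\det x,\det y)_F^{1+2c}\prod_j(x_j,y_j)_{E_j}^{-1}$, in terms of $n$th Hilbert symbols \cite[Proposition 0.1.5]{KP84}.
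\end{enumerate}

\subsection{The metaplectic tensor product}
Two representations are \emph{weakly equivalent} if they differ by a character of $G_r/G_r^{(n)}$, or of $M/M^{(n)}$. Weakly equivalent irreducible representations on which the center of $\tg_r$ acts by the same character are isomorphic. Up to weak equivalence, the irreducible representations of $\tm_\lambda$ are the metaplectic tensor products $\pi_1\otimes\dots\otimes\pi_k$. Their induced representations are written $\pi_1\times\dots\times\pi_k$, and the geometric lemma keeps its usual form \cite[\S\S4--5]{KLZ}. By \cite[\S2.3]{Zou} we have the identity of characters
\begin{equation}\label{eq:mtp}
\kappa_r\,(\pi_1\otimes\dots\otimes\pi_k)|_{\tm^{(n)}}=\kappa_{r_1}\cdots\kappa_{r_k}\ \pi_1|_{\tg_{r_1}^{(n)}}\boxtimes\dots\boxtimes\pi_k|_{\tg_{r_k}^{(n)}}.
\end{equation}
In particular, an irreducible representation of $\widetilde T$ has dimension $\kappa_r^{-1}n^r|n|^{-r/2}$. Put
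\[
\wh(\pi)=\kappa_r\dim J_{U,\psi_{(r)}}(\pi).
\]
This is finite on representations of finite length, and is additive. By \eqref{eq:mtp} and heredity \cite{Ba}, $\wh(\pi_1\times\pi_2)=\wh(\pi_1)\wh(\pi_2)$.

\subsection{Segments}
We call a weak equivalence class of irreducible cuspidal representations a \emph{letter}. The map $\rho\mapsto\rho\nu^{s_\rho}$ divides the letters into \emph{lines}, each ordered like $\mathbb Z$. A \emph{segment} is a finite interval in a line. One segment \emph{precedes} another if it begins and ends earlier and their union is a segment; the two are then \emph{linked}. The following statements, all up to weak equivalence, are proved in \cite[\S7]{KLZ} for every $p$.
\begin{enumerate}[(Z1)]
\item The product of the letters of $\Delta$ in increasing order has an irreducible socle $Z(\Delta)$. Its nonzero Jacquet modules along maximal standard parabolic subgroups are the $Z(\Delta_1)\otimes Z(\Delta_2)$, where $\Delta$ is cut into an initial part $\Delta_1$ and a final part $\Delta_2$. Its contragredient is $Z(\Delta^\vee)$.
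\item $Z(\Delta)\times Z(\Delta')$ has length two if the segments are linked, and is irreducible otherwise.
\item Order $\fm=\Delta_1+\dots+\Delta_t$ so that no segment precedes a later one. Then $\scs(\fm)=Z(\Delta_1)\times\dots\times Z(\Delta_t)$ has an irreducible socle $Z(\fm)$, of multiplicity one in $\scs(\fm)$. The map $\fm\mapsto Z(\fm)$ is a bijection onto the irreducible representations.
\end{enumerate}
For $\rho$ on $\tg_1$ we have $s_\rho=1/n$, and the theta representations are the $Z(\Delta)$ formed from such $\rho$ \cite[\S I.2]{KP84}.

\subsection{Unipotent orbits and Fourier coefficients}\label{sec:orbits}
Orbits are identified with partitions, in the dominance order. The group $U_2(\sco)$ and its character $\psi_{U_2(\sco)}$ are those of \cite[\S5]{Cai}: the Lie algebra of $U_2(\sco)$ is the part of weight at least $2$ for an $\mathfrak{sl}_2$-triple of type $\sco$. We write $\sco(\pi)$ for the set of maximal orbits whose coefficient does not vanish on $\pi$, locally or globally, and identify a singleton with its element.

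The character $\chi_\pi$ of an irreducible representation is locally integrable, and is locally constant on the regular semisimple set. Let $\chi_\lambda$ be the character of $\Ind_{P_\lambda}^{G_r}1$. Near the identity, where the cover splits, $\chi_\pi=\sum_\sco c_\sco(\pi)\chi_{\sco^t}$; see \cite{Ho74,WLi}. We use the theorem of M{\oe}glin and Waldspurger \cite{MW}, proved for covers and all $p$ by Prakash Patel \cite{Pa}, in the following form.
\begin{enumerate}[(MW)]
\item The three conditions $c_\sco(\pi)\ne0$, $J_{U,\psi_\sco}(\pi)\ne0$ and $J_{U_2(\sco),\psi_{U_2(\sco)}}(\pi)\ne0$ have the same maximal orbits. Here the parts of $\sco$ may be taken in any order. For a maximal orbit, $c_\sco(\pi)=\dim J_{U,\psi_\sco}(\pi)$. If all parts have the same parity, this is also the dimension of the third space.
\end{enumerate}

\section{Local Theory: Theta Representations}\label{sec:theta}

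In this section ``regular'' means regular semisimple. If $g\in G_r$ has characteristic polynomial $f$, put $D(g)=|\disc f|^{1/2}|\det g|^{-(r-1)/2}$. Let $P=MU_P$ be the standard parabolic subgroup of type $(r-1,1)$, and $\bar P=M\bar U_P$ its opposite. We write $m=\diag(m_1,m_2)$ for $m\in M$.

\subsection{A lift of $n$th powers}
Let $\sch_r$ be the set of $g\in G_r^{(n)}$ with $g_{i+1,i}=1$ and $g_{ij}=0$ for $i>j+1$. It is stable under multiplication by $U$ on both sides, and each of its elements is $U$-conjugate to a companion matrix. Let $x_{ij}(y)$ be the elementary matrices, and let $t_i(y)$ be the diagonal matrix with $y$ in position $i$ and $1$ elsewhere. In $\tg_r$ put
\[
w_i=x_{i,i+1}(-1)\,x_{i+1,i}(1)\,x_{i,i+1}(-1),\qquad w^{(r)}=w_1\cdots w_{r-1}.
\]
A companion matrix $g$ lies in the image of $w^{(r)}t_r(\det g)U$. So every $g\in\sch_r$ has a lift
\[
g^\sharp\in U\,w^{(r)}\,t_r(\det g)\,U .
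\]
This lift is unique by (C1), and it depends continuously on $g$.

\begin{Lem}\label{lem:gauss}
Let $g=\bar umu\in\sch_r$ with $\bar u\in\bar U_P$, $m\in M^{(n)}$ and $u\in U_P$. Then $m_1\in\sch_{r-1}$ and $g^\sharp=\bar u\,m_1^\sharp\,t_r(m_2)\,u$.
\end{Lem}

\begin{proof}
The matrix $m_1$ is the upper left block of $g$, and the last row of $g$ shows that $\bar u\,m_1^\sharp=m_1^\sharp\,x_{r,r-1}(1)$. Write $m_1^\sharp=u'w^{(r-1)}t_{r-1}(\det m_1)u''$. The factor $u''$ commutes with $x_{r,r-1}(1)=x_{r-1,r}(1)\,w_{r-1}\,x_{r-1,r}(1)$, and $M$ normalizes $U_P$. Hence the right-hand side of the asserted identity lies in
\[
U\,w^{(r-1)}t_{r-1}(\det m_1)\,w_{r-1}\,t_r(m_2)\,U=U\,w^{(r)}t_r(\det g)\,U,
\]
where we used (C1).
\end{proof}

Let $g\in G_r^{(n)}$ be regular. If $g$ is not an $n$th power, then by (C3) each lift of $g$ is conjugate to a different lift, so genuine characters vanish above $g$. If $g$ is an $n$th power, its lifts commute with its centralizer. There is then a unique lift $g^\sharp$ conjugate to the $\sharp$-lift of its companion matrix. The map $g\mapsto g^\sharp$ is continuous and commutes with conjugation.

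\begin{Lem}\label{lem:sharp}
We have $t^\sharp=t$ for regular $t\in T^n$. For regular $g$ near $1$, the lift $g^\sharp$ is the one given by the splitting near $1$.
\end{Lem}

\begin{proof}
Let $t\in T^n$, and let $\bar ut\in\sch_r$ be lower bidiagonal, with $\bar u$ unipotent. Repeated use of Lemma \ref{lem:gauss} gives $(\bar ut)^\sharp=\bar u\cdot t$ in $\tg_r$. If $t$ is regular, this is conjugate to $t$ by a lower unipotent matrix, which proves the first claim.

When the characteristic polynomial of $g$ is near $(X-1)^r$, the $n$th power of any lift of $\exp(n^{-1}\log g)$ is a lift of $g$. This lift is continuous, commutes with conjugation, is canonical on unipotent elements, and agrees near $1$ with the splitting. By the case $t=1$ it agrees with $\sharp$ at the Jordan block in $\sch_r$, and hence near that block. Every regular $g$ near $1$ is conjugate to an element of $\sch_r$ near the Jordan block.
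\end{proof}

\subsection{The character formula}
After twisting by a character of the determinant, we may assume that the exceptional character $\chi$ defining $\Theta=\Theta_r$ equals $\delta_B^{1/2n}$ on $T^n$. The Jacquet module of $\Theta$ along $B$ is irreducible, and $T^n$ acts on it by $\delta_B^{-1/2n}$ \cite[Theorem I.2.9]{KP84}.

\begin{Thm}\label{thm:char}
If $g$ is a regular $n$th power, then
\[
D(g)\,\chi_\Theta(g^\sharp)=\kappa_r^{-1}|n|^{-r/2}\sum_{\gamma\in G_r,\ \gamma^n=g}D(\gamma).
\]
\end{Thm}

\begin{proof}
For $r=1$ both sides equal $\dim\Theta$. Let $r\ge2$, and assume the result for $r-1$. Below, $C$ denotes various nonzero constants that depend neither on $g$ nor on its centralizer. Put $K=\GL_r(\fo)$.

\emph{Step 1: intertwining operators.}
Let $\tau$ be the exceptional representation of $\tm$ attached to $\chi$, and put $\tau_s=\tau\otimes|m_2|^s$. Realize the induced representations on functions on $\widetilde K$, and consider the standard operators
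\[
\scm(s):I_P(\tau_s)\to I_{\bar P}(\tau_s),\qquad \scm'(s):I_{\bar P}(\tau_s)\to I_P(\tau_s).
\]
They are restrictions of operators between principal series whose inducing characters are regular for $s$ near $0$. So they are rational in $q^{-s}$ and holomorphic at $0$, and both composites equal a scalar $j(s)$ \cite[\S I.2]{KP84}. The operator $\scm=\scm(0)$ is given by an absolutely convergent integral. It has image $\Theta$ and is not injective. Hence $j(0)=0$, and $\scm'(0)$ kills $\Theta$.

Differentiate $\scm(s)\scm'(s)=j(s)$ at $0$. We find that $\scm\dot\scm'(0)$, whose image lies in $\Theta$, acts on $\Theta$ by the scalar $\dot j(0)$. Therefore, for $\phi\in C_c^\infty(\tg_r)$, the rational function $\mathcal T(s)=\tr\big(\scm'(s)\,\scm\,I_P(\tau,\phi)\big)$ satisfies
\begin{equation}\label{eq:deriv}
\dot{\mathcal T}(0)=\dot j(0)\,\tr\Theta(\phi).
\end{equation}

\emph{Step 2: the trace as an integral.}
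For $x\in G_r$ let $v$ be the last column of $x^{-1}$ and $\xi$ the last row of $x$. This identifies $M\bs G_r$ with the pairs $(v,\xi)$ such that $\xi v=1$, modulo $F^\times$. Let $\|\cdot\|$ be the maximum norm. If $x\in\bar U_PmK$ then $|m_2|=\|v\|^{-1}$, and if $x\in U_PK$ then $\|\xi\|=1$.

Haar measure on the big cell is $\delta_P(m)\,d\bar u\,dm\,du$. So the finite rank operator $\scm I_P(\tau,\phi)$ has the kernel
\[
\mathcal K(x,y)=\int\phi(x^{-1}gy)\,\delta_P^{-1/2}(m)\,\tau(m)\,dg,\qquad g=\bar umu.
\]
It is invariant under $y\mapsto uy$ for $u\in U_P$. For $s$ large, $\scm'(s)$ is integration over $U_P$, and so
\[
\mathcal T(s)=\int_K\int_{U_P}\|(uk)^{-1}e_r\|^{-s}\tr\mathcal K(uk,k)\,du\,dk=\int_{M\bs G_r}(\|v\|\|\xi\|)^{-s}\tr\mathcal K(x,x)\,dx,
\]
where $e_r$ is the last basis vector. Put $\theta(\bar umu)=\delta_P^{-1/2}(m)\chi_\tau(m)$, and let $\phi$ be the characteristic function of a small neighborhood of a given $g_0^\sharp$. Then
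\begin{equation}\label{eq:I}
\mathcal T(s)=\int\phi(g^\sharp)\,\mathcal I(g,s)\,dg,\qquad
\mathcal I(g,s)=\int_{M\bs G_r}\theta(xg^\sharp x^{-1})\,(\|v\|\|\xi\|)^{-s}dx.
\end{equation}
To justify this, restrict $\bar u$ to a large compact open subgroup. The kernel $\mathcal K(x,x)$ becomes $\tau$ applied to a test function of fixed level, and its trace is an integral against $\chi_\tau$. Steps 3 and 4 show that the integrand of $\mathcal I$ is nonnegative and that $\mathcal I(g,s)$ is finite and locally constant in $g$, for $s$ large. So we may pass to the limit and exchange the integrals.

\emph{Step 3: reduction to polynomials.}
Let $f$ be the characteristic polynomial of $g$, and let $E=F[g]=\prod E_j$. Write $xgx^{-1}=\bar umu$, and let $f_1$ be the characteristic polynomial of $m_1$. For almost all $x$ we can arrange that $xgx^{-1}\in\sch_r$, by moving $x$ within $Mx$. Indeed, take as rows the vectors $\xi p_i(g)$ for $i=r-1,\dots,0$, where $p_i$ is monic of degree $i$ and $\xi p_i(g)v=0$ for $i>0$.

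By (C3), $\chi_\tau$ vanishes above $m$ unless $m_2\in F^{\times n}$. By \eqref{eq:mtp}, $\chi_\tau$ is a positive multiple of $\chi_{\Theta_{r-1}}(m_1)\delta_P^{1/2n}(m)$ on $\tm^{(n)}$. Also $\delta_P(m)=|\det m_1|^r|\det g|^{1-r}$. Lemma \ref{lem:gauss} and induction now give, with $C>0$,
\[
\theta(xg^\sharp x^{-1})=C\,|\det g|^{\frac{(r-1)(n-1)}{2n}}\sum_{\gamma_1^n=m_1}|\det\gamma_1|^{-\frac{r(n-1)}2}\frac{D(\gamma_1)}{D(m_1)} .
\]
Let $\mathcal P$ be the affine space of monic polynomials of degree $r-1$, and let $h\mapsto h^{[n]}$ be the map that raises the roots to the $n$th power. The elements $\gamma_1$ correspond, through their characteristic polynomials, to the solutions of $h^{[n]}=f_1$. The Jacobian of the map at such a solution is $|n|^{r-1}|\det\gamma_1|^{r(n-1)/2}D(m_1)/D(\gamma_1)$. Thus the last sum is a constant times the density at $f_1$ of the image of Haar measure $dh$.

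After conjugating $g$, we may identify the column vectors with $E$ so that $\fo^r$ is the maximal order $L$. Identify the row vectors with $E$ by the trace form, so that $\fo^r$ is the dual lattice $L^*$. Give $E$ the self-dual measure for $\psi\circ\tr$, and put $d^\times v=dv/|v|_E$. Let $\eta\in E$ be the product of $\xi$ and $v$. Cramer's rule gives $f_1(X)=f(X)\tr\big(\eta/(X-g)\big)$, that is, $\eta=f_1(g)/f'(g)$. We have $dv\,d\xi=d^\times v\,d\eta$, and the measure induced on $\tr\eta=1$ is $|\disc f|^{-1/2}df_1$.

Put $\zeta_F(s)=(1-q^{-s})^{-1}$. Using $\int 1_L(tv)|t|^sd^\times t=\zeta_F(s)\|v\|^{-s}$ and its analogue for $\xi$, we get
\[
\zeta_F(s)^2\int_{E^\times/F^\times}(\|v\|\,\|\eta/v\|)^{-s}d^\times v=\int_{F^\times}\ell(t\eta)|t|^sd^\times t,\qquad
\ell(y)=\int_{E^\times}1_L(v)1_{L^*}(y/v)\,d^\times v.
\]
Consequently
\begin{equation}\label{eq:A}
\zeta_F(s)^2\,\mathcal I(g,s)=C\,\frac{|\det g|^{\frac{(r-1)(n-1)}{2n}}}{|\disc f|^{1/2}}\,A(s),\qquad
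A(s)=\int_{F^\times}\int_{\mathcal P}\ell\Big(\frac{t\,h^{[n]}(g)}{f'(g)}\Big)|t|^s\,dh\,d^\times t.
\end{equation}

\emph{Step 4: evaluation.}
We have $\ell=\prod\ell_j$, where $\ell_j(y)=1_{L_j^*}(y)\big(\beta_j\val_j(y)+\text{const}\big)$ and $\beta_j=\vol(\fo_{E_j}^\times)$. For $|z|_{E_j}\ge1$, the Fourier transform of $\ell_j$ is
\[
\hat\ell_j(z)=\vol(L_j^*)\int 1_{L_j}(v)1_{L_j}(vz)\,dv=|z|_{E_j}^{-1}.
\]
Suppose that $\Xi\in C_c^\infty(E)$, that the $b_j$ are constants, and that
\begin{equation}\label{eq:log}
\varphi(y)=\Xi(y)\prod_j\big(\beta_j\val_j(y_j)+b_j\big).
\end{equation}
Then $\hat\varphi(z)=\Xi(0)|z|_E^{-1}$ whenever all the $z_j$ are large. Indeed, it is enough to treat one factor, and there $\varphi-\Xi(0)\ell_j$ is a Schwartz function.

Fix $\gamma_0\in E$ with $\gamma_0^n=g$. For a polynomial $p$ of degree less than $r$, let $\alpha(p)$ be its coefficient of $X^{r-1}$, and put $Q(p)=\prod_{\zeta\in\mu_n}p(\zeta\gamma_0)\in E$. The map $Q$ is homogeneous of degree $n$, and $Q(h)=\pm h^{[n]}(g)$ for $h\in\mathcal P$. Also $Q(p)\ne0$ for $p\ne0$, since $Q(p)$ is a nonzero polynomial in $g$ of degree less than $r$. Write $t=t_0\alpha^n$, with $t_0$ running over representatives of $F^\times/F^{\times n}$, and put $p=\alpha h$. Then
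\[
A(s)=C\sum_{t_0}|t_0|^s\int\ell\big(t_0Q(p)/f'(g)\big)\,|\alpha(p)|^{ns-r}dp.
\]
The function $\Xi(p)=1_{L^*}(t_0Q(p)/f'(g))$ is locally constant and compactly supported, and $\Xi(0)=1$. The $n$th roots $\gamma$ of $g$ are obtained by multiplying each component of $\gamma_0$ by an element of $\mu_n$. Expanding the product over $j$, we obtain, for suitable constants $b_j$,
\[
\ell\big(t_0Q(p)/f'(g)\big)=\sum_{\gamma^n=g}\Xi(p)\prod_j\big(\beta_j\val_j p(\gamma_j)+b_j\big).
\]

Fix $\gamma$, with characteristic polynomial $h_\gamma$, and use the variable $y=p(\gamma)\in E$. Then $dp=|\disc h_\gamma|^{-1/2}dy$ and $\alpha(p)=\tr(y/h_\gamma'(\gamma))$. The summand is a function $\varphi(y)$ of the form \eqref{eq:log}. Let $\varphi_*$ be the image of $\varphi\,dy$ under $\alpha$. Its Fourier transform at a large $z\in F$ is $\hat\varphi(z/h_\gamma'(\gamma))=|\disc h_\gamma|\,|z|^{-r}$. As $r\ge2$, the transform of $|\alpha|^{r-1}1_\fo(\alpha)$ is a nonzero multiple of $|z|^{-r}$ for large $z$. Therefore
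\[
\varphi_*(\alpha)=C\,|\disc h_\gamma|\,|\alpha|^{r-1}1_\fo(\alpha)+\varphi_0(\alpha),\qquad\varphi_0\in C_c^\infty(F).
\]
Integrate against $|\alpha|^{ns-r}d\alpha$. The first term gives a multiple of $\zeta_F(ns)$. The second gives a Tate integral, which is holomorphic at $s=0$ because $r\ge2$. So $A(s)$ converges for large $s$, and has a simple pole at $0$ with residue $C\sum_\gamma|\disc h_\gamma|^{1/2}$. By \eqref{eq:A}, and since $|\det\gamma|^n=|\det g|$,
\[
\frac{\partial\mathcal I}{\partial s}(g,0)=C\,D(g)^{-1}\sum_{\gamma^n=g}D(\gamma).
\]

When $g$ moves slightly in $E^\times$, the functions $\varphi(y)$ do not change, and $h_\gamma'(\gamma)$ is multiplied by a unit near $1$ that fixes them. So $\mathcal I(g,s)$ does not change. Every element of $G_r$ near $g$ is $K$-conjugate to such an element of $E^\times$, and $\mathcal I$ is invariant under $K$-conjugation. Thus $\mathcal I$ is locally constant in $g$. Now \eqref{eq:deriv} and \eqref{eq:I} show that $\dot j(0)\ne0$, and that the theorem holds up to a constant factor.

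\emph{Step 5: the constant.}
Take $t\in T^n$ with all $|t_i/t_{i+1}|$ small. Casselman's formula \cite{Cas}, whose proof uses only Iwahori factorizations and applies to covers, gives together with Lemma \ref{lem:sharp}
\[
D(t)\chi_\Theta(t^\sharp)=\kappa_r^{-1}n^r|n|^{-r/2}\,\delta_B^{-1/2n}(t).
\]
Each of the $n^r$ roots $\gamma$ of $t$ has $D(\gamma)=\delta_B^{-1/2n}(t)$. This determines the constant.
\end{proof}

\subsection{The local expansion and semi-Whittaker functionals}\label{sec:germ}
We now prove Theorem \ref{thm:theta}, except for its last sentence.

Let $g$ be regular and near $1$, and let $\gamma_0$ be its $n$th root near $1$. Any root of $g$ is $\gamma=\epsilon\gamma_0$ with $\epsilon\in F[g]$ and $\epsilon^n=1$. Choosing $\epsilon$ is the same as choosing a $g$-stable decomposition $F^r=\bigoplus_{\zeta\in\mu_n}W_\zeta$. Put $r_\zeta=\dim W_\zeta$. For $x,y$ near $1$ we have $|x^n-y^n|=|n||x-y|$, and $|\zeta x-\zeta'y|=|\zeta-\zeta'|$ if $\zeta\ne\zeta'$. Hence
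\[
|n|^{-r/2}D(\gamma)=|n|^{-\sum r_\zeta^2/2}\prod_{\{\zeta,\zeta'\}}|\zeta-\zeta'|^{r_\zeta r_{\zeta'}}\ \prod_\zeta D(g|_{W_\zeta}).
\]
Since $|n|=\prod_{\zeta'\ne\zeta}|\zeta-\zeta'|$ for each $\zeta$, the factor in front of the last product is the product in Theorem \ref{thm:theta}(2). By the formula for induced characters \cite{vD}, the sum of $\prod_\zeta D(g|_{W_\zeta})$ over the decompositions with given dimensions is $D(g)\chi_{(r_\zeta)}(g)$. With Lemma \ref{lem:sharp} and Theorem \ref{thm:char}, this proves the formula in part (2). The sum there is nonempty exactly when no part of $\sco$ exceeds $n$, that is, when $\sco\le(n^ab)$.

For $\sco=(n^ab)$, the numbers $r_\zeta$ equal $a+1$ on a set of $b$ roots of unity and $a$ elsewhere. So $c_\sco(\Theta_r)=\kappa_r^{-1}\bin b$, and (MW) gives the first sentence of part (3). Taking $\sco=(r)$ gives $\wh(\Theta_r)=\bin r$. By (Z1), the Jacquet module of $\Theta_r$ along $P_\lambda$ is a tensor product of theta representations, so \eqref{eq:mtp} gives part (1).

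\section{Unipotent Orbits: Local Results}\label{sec:local}

\subsection{A general lemma}
Let $R_m=G_{m-1}\ltimes V_m$ be the subgroup of $G_m$ with last row $(0,\dots,0,1)$. For a representation $\tau$ of $\tR_m$, put $\Phi\tau=\nu^{-1/2}J_{V_m,\psi}(\tau)$ and $\Psi\tau=\nu^{-1/2}J_{V_m}(\tau)$. These are representations of $\tR_{m-1}$ and $\tg_{m-1}$, and we set $\Phi\tau=0$ if $m=1$. If $\Phi\tau=0$, then $V_m$ acts trivially on $\tau$.

The derivatives of $\pi$ are $\pi^{(i)}=\Psi\Phi^{i-1}\pi$, as in \cite{BZ}. One obtains $\pi^{(i)}$ from the Jacquet module of type $(r-i,i)$ by taking Whittaker coinvariants in the second block. The \emph{depth} of $\pi$ is the largest $j$ with $\pi^{(j)}\ne0$; then $\Phi^j\pi=0$. In particular, cuspidal representations are generic. A representation has \emph{exponent} $e$ if its central character has absolute value $\nu^e$.

Let $H_j\subset R_r$ be the group generated by $G_{r-j}$ and $U$. A representation $\sigma$ of $\tg_{r-j}$ extends to a representation $\sigma\otimes\psi$ of $\widetilde H_j$, in which the last block of size $j$ acts by $\psi_{(j)}$. A hat denotes Hilbert completion, and $\Ind$ now denotes unitary induction.

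\begin{Lem}\label{lem:pair}
Let $\pi$ be an irreducible representation of $\tg_r$ of depth $j$.
\begin{enumerate}[\normalfont(1)]
\item If a letter $x$ occurs in the cuspidal support of a constituent of $\pi^{(j)}$, then $x\nu$ occurs in the cuspidal support of $\pi$.
\item Suppose that $\pi$ is unitary. Then $\sigma=\nu^{1/2}\pi^{(j)}$ is unitary, and for $0<i<j$ all exponents of $\nu^{1/2}\pi^{(i)}$ are nonnegative. If they are all positive, then $\hat\pi|_{\tR_r}\cong\Ind_{\widetilde H_j}^{\tR_r}(\hat\sigma\otimes\psi)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\tau,\tau'$ be representations of $\tR_m$ with a nondegenerate invariant pairing, and put $V=V_m$. For a lattice $\Lambda\subset V$ and a character $\xi$ of $V$, let $e_{\Lambda,\xi}$ be the projection onto the $(\Lambda,\xi)$-eigenspace. A vector dies in $J_{V,\xi}(\tau)$ exactly when it is killed by some $e_{\Lambda,\xi}$.

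The Fourier transform of $u\mapsto\la\tau(u)v,v'\ra$ is a distribution invariant under a compact open subgroup of $G_{m-1}$. Such a group has open orbits on the nontrivial characters. So on that set the distribution is a locally constant function, namely
\[
\la v,v'\ra_\xi=\vol(\Lambda)\,\la e_{\Lambda,\xi}v,v'\ra\qquad(\Lambda\text{ large}).
\]
Thus $\la\ ,\ \ra_\psi$ is an invariant pairing of $\Phi\tau$ with $\Phi\tau'$, the latter formed with $\psi^{-1}$.

This pairing is nondegenerate. Suppose that $v$ survives in $\Phi\tau$ and is fixed by a compact open subgroup $K_0$ of $\tg_{m-1}$. Take $\Lambda$ so large that every $\xi$ agreeing with $\psi$ on $\Lambda$ is $K_0$-conjugate to $\psi$. Choose $v'$ with $\la e_{\Lambda,\psi}v,v'\ra\ne0$. This number is the integral of $\la v,v'\ra_\xi$ over those $\xi$. Hence $\la v,kv'\ra_\psi\ne0$ for some $k\in K_0$. The other variable is treated in the same way.

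Apply this $j-1$ times to $\pi$ and $\pi^\vee$. At the last stage $V$ acts trivially on both sides, so $\nu^{1/2}\pi^{(j)}$ and $\nu^{1/2}(\pi^\vee)^{(j)}$ are in duality. For $x$ as in (1), it follows that $(x\nu^{1/2})^\vee=y^\vee\nu^{1/2}$ for some $y$ in the support of $\pi$. Then $y=x\nu$, which proves (1).

If $\tau$ has an invariant inner product, the same formula defines one on $\Phi\tau$. So $\sigma$ is unitary. Now take $\tau=\Phi^{i-1}\pi$, so that $J_V(\tau)=\nu^{1/2}\pi^{(i)}$, and let $z=\varpi^nI_{m-1}$. Suppose that the image of $v$ in $J_V(\tau)$ is an eigenvector of $z$ with eigenvalue $\beta$. For large $\Lambda$ we have
\[
\beta\,e_{\Lambda,1}v=e_{\Lambda,1}zv=z\,e_{\varpi^{-n}\Lambda,1}v.
\]
The $e_{\Lambda,1}$ are decreasing orthogonal projections and $e_{\Lambda,1}v\ne0$, so $|\beta|\le1$. Thus the exponents are nonnegative. If they are positive, then $\hat\tau$ has no $V$-fixed vectors, since these would give a unitary quotient of $J_V(\tau)$. Then $\|v\|^2=\int_{\xi\ne1}\la v,v\ra_\xi\,d\xi$, and Mackey's theorem identifies $\hat\tau$ with the representation induced from $\widehat{\Phi\tau}\otimes\psi$. Induction in stages completes the proof.
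\end{proof}

\subsection{One segment}
Fix a unitary cuspidal representation $\rho$ of $\tg_d$, and put $s=s_\rho$. Let $Z_k$ be the representation attached to the segment $\{\rho\nu^{-(k-1)s/2},\dots,\rho\nu^{(k-1)s/2}\}$.

We first control the constituents of $\scs(\fm)$. For a segment $I$, let $\rk_I(\fm)$ be the number of segments of $\fm$ that contain $I$. These numbers determine $\fm$, by inclusion--exclusion. Write $\fn\succeq\fm$ if the two have the same letters, with multiplicity, and $\rk_I(\fn)\ge\rk_I(\fm)$ for all $I$. This is Zelevinsky's order, reversed.

\begin{Lem}\label{lem:rank}
If $Z(\fn)$ is a constituent of $\scs(\fm)$, then $\fn\succeq\fm$.
\end{Lem}

\begin{proof}
List the segments of $\fn$ so that on each line their first letters weakly decrease, and concatenate them into a word. By (Z1), (Z3) and Frobenius reciprocity, this word occurs in a cuspidal Jacquet module of $Z(\fn)$. By the geometric lemma it is a shuffle of the segments of $\fm$.

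Let $I=[x,y]$. Each segment of $\fm$ containing $I$ gives a subword $x,\dots,y$. Its last letter lies in a segment of $\fn$ that begins no later than the segment containing its first letter, and which therefore contains $I$. Different segments of $\fm$ use different copies of $y$, hence different segments of $\fn$.
\end{proof}

Let $\Delta'$ be the shift of $\Delta$ by one step. Apart from $\Delta+\Delta'$ itself, the only $\fn\succeq\Delta+\Delta'$ is $(\Delta\cup\Delta')+(\Delta\cap\Delta')$. So (Z2) and (Z3) show that
\begin{equation}\label{eq:two}
Z(\Delta)\times Z(\Delta')\ \text{ has constituents }\ Z(\Delta+\Delta')\ \text{ and }\ Z(\Delta\cup\Delta')\times Z(\Delta\cap\Delta').
\end{equation}

\begin{Prop}\label{prop:segment}
Every $Z_k$ is unitary. The number $n_\rho=1/s$ is an integer, and $Z_k$ is generic if and only if $k\le n_\rho$.
\end{Prop}

\begin{proof}
For unitarity we follow Tadi\'c. The constructions we use are listed in \cite[\S3]{Ta}; they need only admissibility and intertwining operators, and apply to covers. Suppose that $Z_k$ is unitary. With a fixed unitary central character, $Z_k\nu^t\times Z_k\nu^{-t}$ is irreducible and Hermitian for $0\le t<s/2$, and it is unitary at $t=0$. So it is unitary on this interval, and its constituents at $t=s/2$ are unitary. By \eqref{eq:two}, one of them is $Z_{k+1}\times Z_{k-1}$. This is irreducibly induced from the Hermitian representation $Z_{k+1}\otimes Z_{k-1}$, which is therefore unitary. Hence so is $Z_{k+1}$.

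By (Z1), the only derivatives of $Z_k$ that can be nonzero have order $id$. The one of order $id$ is nonzero exactly when $Z_i$ is generic, and its constituents are weakly equivalent to $Z_{k-i}\nu^{-is/2}$. So for $i<k$,
\begin{equation}\label{eq:exp}
\nu^{1/2}Z_k^{(id)}\ \text{ has exponent }\ (1-is)/2.
\end{equation}
If $Z_k$ is generic, then so is $Z_i$ for $i\le k$, because $\wh$ is multiplicative and $Z_k$ embeds in a product of twists of $Z_{k-i}$ and $Z_i$. Lemma \ref{lem:pair}(2) then gives $(k-1)s\le1$. So there is a largest $N\ge1$ for which $Z_N$ is generic. The representation $Z_{N+1}$ has depth $Nd$, and $\nu^{1/2}Z_{N+1}^{(Nd)}$ is unitary. By \eqref{eq:exp}, $Ns=1$.
\end{proof}

\subsection{Vanishing results}
Let $\fm=\sum\Delta_i$ and $\lambda=(r_1\cdots r_k)$. The geometric lemma and \eqref{eq:mtp} give
\begin{equation}\label{eq:cuts}
\kappa_r\dim J_{U,\psi_\lambda}(\scs(\fm))=\sum\ \prod_{i,t}\wh(Z(\Delta_{i,t})).
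\end{equation}
The sum is over the ways to cut each $\Delta_i$ into consecutive, possibly empty, pieces $\Delta_{i,1},\dots,\Delta_{i,k}$ such that the $t$th pieces have total degree $r_t$. Call a segment \emph{short} if its length is at most $n_\rho$. By Proposition \ref{prop:segment}, a term is nonzero only if all the pieces are short. Then any $l$ pieces of $\Delta_i$ have total degree at most the sum of the first $l$ parts of $\sco_{\Delta_i}$. Summing over $i$, we obtain the following bound.

\begin{Prop}\label{prop:vanish}
If $J_{U,\psi_\lambda}(Z(\fm))\ne0$, then the decreasing rearrangement of $\lambda$ is at most $\sco_\fm$.
\end{Prop}

In particular, $Z(\fm)$ is not generic unless all its segments are short.

\subsection{Nonvanishing results}

\begin{Prop}\label{prop:generic}
If all segments of $\fm$ are short, then $\pi=Z(\fm)$ is generic.
\end{Prop}

\begin{proof}
We use induction on the number of letters. Among the lines that meet $\fm$, choose one whose letters have the least degree $d$. Let $x$ be the largest letter on this line at which a segment of $\fm$ begins. Remove $x$ from one such segment, and call the result $\fm_1$.

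We claim that $x\otimes Z(\fm_1)$ occurs in a Jacquet module of $\pi$. It occurs in that of $\scs(\fm)$, hence in that of some constituent $Z(\fn)$ with $\fn\succeq\fm$, hence in that of $\scs(\fn)$. By Lemma \ref{lem:rank}, $\fm_1\succeq\fn_1$, where $\fn_1$ is obtained by removing $x$ from the beginning of a segment of $\fn$. If $I$ does not begin at $x$, then
\[
\rk_I(\fn)=\rk_I(\fn_1)\le\rk_I(\fm_1)=\rk_I(\fm).
\]
If $I$ begins at $x$ and $I'=I-\{x\}$ is not empty, then $\rk_I(\fn)\le\rk_{I'}(\fn)\le\rk_{I'}(\fm)=\rk_I(\fm)$, by the choice of $x$. For $I=\{x\}$ the two ranks are equal. So $\fn=\fm$, and the claim follows.

By induction $Z(\fm_1)$ is generic, so $x$ is a constituent of $\pi^{(r-d)}$. Suppose that $\pi$ is not generic. Its depth is then $r-d$, since no letter has degree less than $d$. By Lemma \ref{lem:pair}(1), $x\nu$ is a letter of $\fm$. But $x\nu$ lies $n_\rho$ steps after $x$, while every segment on this line is short and begins no later than $x$. This is a contradiction.
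\end{proof}

Together with Propositions \ref{prop:segment} and \ref{prop:vanish}, this proves Theorem \ref{thm:general}(1).

We can also finish Theorem \ref{thm:theta}(3). Apply $\wh$ to \eqref{eq:two} for theta representations. Proposition \ref{prop:generic} gives $\bin k^2>\bin{k-1}\bin{k+1}$ for $0<k<n$. Since $\bin k=\bin{n-k}$, it follows that $\bin b>\bin1$ for $2\le b\le n-2$. Now $\bin1=n|n|^{-1/2}\ge\kappa_r$, with equality exactly when $d_r=n$. Finally, if $b=0$ then $\kappa_r=1=\bin0$.

For general $\fm$, cut each segment $\Delta$ so that the final part has length $\min(|\Delta|,n_\rho)$. Let $\fm^-$ consist of the initial parts and $\fm^+$ of the final parts.

\begin{Prop}\label{prop:cut}
The representation $Z(\fm^-)\otimes Z(\fm^+)$ occurs in a Jacquet module of $Z(\fm)$.
\end{Prop}

\begin{proof}
As in the last proof, there are $\fn\succeq\fm$ and a cut $(\fn_1,\fn_2)$ of $\fn$ with $\fm^-\succeq\fn_1$ and $\fm^+\succeq\fn_2$. It suffices to show that $\fn=\fm$. The relation $\fm^+\succeq\fn_2$ shows that all segments of $\fn_2$ are short. Put
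\[
\omega(\fm)=\sum_I\rk_I(\fm)=\sum_{\Delta\in\fm}\binom{|\Delta|+1}2 .
\]
If each $\Delta\in\fn$ is cut into $\Delta_1$ and $\Delta_2$, then
\[
\omega(\fn)=\omega(\fn_1)+\omega(\fn_2)+\sum_\Delta|\Delta_1||\Delta_2|
\le\omega(\fm^-)+\omega(\fm^+)+\sum_xn_x=\omega(\fm).
\]
Here $x$ runs, with multiplicity, over the letters of $\fn_1$, which are those of $\fm^-$. Since $\fn\succeq\fm$, all the ranks are equal.
\end{proof}

The degree of $\fm^+$ is the largest part of $\sco_\fm$, and the remaining parts form $\sco_{\fm^-}$. By Propositions \ref{prop:generic} and \ref{prop:cut} and induction,
\begin{equation}\label{eq:nonvan}
J_{U,\psi_\lambda}(Z(\fm))\ne0\quad\text{when $\lambda$ lists the parts of $\sco_\fm$ in increasing order.}
\end{equation}
With Proposition \ref{prop:vanish} and (MW), this proves Theorem \ref{thm:general}(2).

\subsection{Uniqueness}

\begin{Prop}\label{prop:unique}
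With $N=n_\rho$, we have $\wh(Z_N)=1$.
\end{Prop}

\begin{proof}
Let $k\ge2$ and $\pi=Z_{kN}$. Put $j=Nd$, $r=kj$ and $r_0=r-2j$. The unitary representation $\sigma=\nu^{1/2}\pi^{(j)}$ is a sum of representations weakly equivalent to $Z_{(k-1)N}$. By \eqref{eq:mtp}, their number is $\wh(Z_N)\kappa_{r-j}/\kappa_r$. We will show that $\sigma$ is irreducible. Then $\kappa_{kj}=\wh(Z_N)\kappa_{(k-1)j}$ for all $k\ge2$. As $\wh(Z_N)\ge1$ and the $\kappa_r$ are bounded, the proposition follows.

From now on we omit tildes and hats. By \eqref{eq:exp} and Lemma \ref{lem:pair}(2),
\[
\pi|_{R_r}\cong\Ind_{H_j}^{R_r}(\sigma\otimes\psi).
\]
The same description holds for $\sigma|_{R_{r-j}}$, in terms of a unitary representation $\sigma'$ of $G_{r_0}$ of finite length. It is enough to prove that $\pi|_{R_r}$ is irreducible.

Label the coordinates $1,\dots,r_0,a_1,\dots,a_j,b_1,\dots,b_j$. For $0\le t\le j$, let $G^t$ be the general linear group on the coordinates $1,\dots,r_0,a_1,\dots,a_t,b_1,\dots,b_t$. Let $H^t$ be generated by $G_{r_0}$ and $U\cap G^t$. It carries a representation $\sigma'\otimes\psi$, where $\psi$ is the standard generic character on the $a$-block and on the $b$-block. For $t\ge1$, let $Q^t\subset G^t$ be the subgroup whose rows $a_t$ and $b_t$ are those of the identity, and put
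\[
\pi_t=\Ind_{H^t\cap Q^t}^{Q^t}(\sigma'\otimes\psi),\qquad Q=Q^j .
\]
The row $a_j$ identifies $Q\bs R_r$ with the row vectors that are not multiples of $(0,\dots,0,1)$. The orbit of the base point under $H_j$ consists of the vectors with a nonzero entry among the first $r-j$, and so has full measure. Mackey's subgroup theorem and induction in stages give $\pi|_Q\cong\pi_j$.

Let $t\ge2$. We have $Q^t=G^{t-1}\ltimes A$, where $A$ is the abelian group formed by the columns $a_t$ and $b_t$. The character $\psi_A(x)=\psi(x_{a_{t-1},a_t}+x_{b_{t-1},b_t})$ of $A$ has stabilizer $Q^{t-1}$ in $G^{t-1}$. Moreover $H^t\cap Q^t=H^{t-1}\ltimes(A\cap H^t)$, and $A\cap H^t$ is defined by $x_{b_i,a_t}=0$ for $i<t$. The row $a_{t-1}$ of an element of $H^{t-1}$ has arbitrary entries in the columns $b_i$. So $H^{t-1}$ acts transitively on the characters of $A$ that agree with $\psi_A$ on $A\cap H^t$, and the stabilizer of $\psi_A$ is $H^{t-1}\cap Q^{t-1}$. A Fourier transform along $A/(A\cap H^t)$, which is a root exchange, now gives
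\[
\pi_t\cong\Ind_{Q^{t-1}A}^{Q^t}(\pi_{t-1}\otimes\psi_A).
\]
By Mackey's imprimitivity theorem, $\pi_t$ and $\pi_{t-1}$ have isomorphic commutants. Since $\pi_1$ is the trivial extension of $\sigma'$, the commutant $\mathcal C$ of $\pi(Q)$ is finite-dimensional.

The group $\SL_2(F)$ on the coordinates $a_j,b_j$ normalizes $Q$, so it acts continuously on $\mathcal C$ by conjugation. A continuous finite-dimensional complex representation of $\SL_2(F)$ has an open kernel, and is therefore trivial. Thus any operator commuting with $\pi(R_r)$, being in $\mathcal C$, also commutes with this $\SL_2(F)$. These two subgroups generate $G_r$, so the operator is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(3)]
Suppose that every $b_\Delta$ is zero, and take $\lambda$ as in \eqref{eq:nonvan}. The last part of $\lambda$ forces the last piece of each segment in \eqref{eq:cuts} to have length $n_\rho$, and so on. Hence only one cut contributes, and its term is $1$ by Proposition \ref{prop:unique}. Therefore
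\[
1\le\dim J_{U,\psi_\lambda}(Z(\fm))\le\kappa_r^{-1}\le1,
\]
and (MW) gives the first assertion.

If $\sco_\fm=(k^m)$, then each $\sco_\Delta$, being nonincreasing, has exactly $m$ parts, all equal. For $m\ge2$ this forces $b_\Delta=0$. Apply (MW) once more.
\end{proof}

\section{Unipotent Orbits: Global Results}\label{sec:global}

Let $\bk$ be a number field containing $\mu_n$, with adele ring $\ba$, and let $\psi$ be a nontrivial character of $\bk\bs\ba$. Fix a finite place $v$, and write $\ba^v$ for the adeles away from $v$.

\subsection{Fourier expansions and local functionals}
Let $H$ be $\GL_m$ or $R_m$, and let $\tau$ be a smooth representation of $\widetilde H(\bk_v)$. A \emph{realization} of $\tau$ is a set $\mathcal L$ of equivariant maps $L:\tau\to C^\infty(H(\bk)\bs\widetilde H(\ba))$ with two properties. It is stable under right translation by $\widetilde H(\ba^v)$, and the functionals $x\mapsto L(x)(1)$ have no common kernel. A realization for $\GL_m$ restricts to one for $R_m$.

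Write $\Pi=\Pi_v\otimes\Pi^v$. The translates of the maps $x\mapsto x\otimes y$, for $y\in\Pi^v$, form a realization of $\Pi_v$. This is because $\GL_r(\bk)\GL_r(\ba^v)$ is dense in $\GL_r(\ba)$.

\begin{Lem}\label{lem:real}
Let $\mathcal L$ be a realization of a representation $\tau$ of $\tR_m(\bk_v)$, and put $V=V_m$.
\begin{enumerate}[\normalfont(1)]
\item If $m\ge2$, the $\psi$-coefficients along $V$ form a realization of $J_{V,\psi}(\tau)$ on $R_{m-1}$.
\item If $V(\bk_v)$ acts trivially on $\tau$, the constant terms along $V$ form a realization of $J_V(\tau)$ on $\GL_{m-1}$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (2), each $L(x)$ is left invariant under $V(\bk)V(\bk_v)$, which is dense in $V(\ba)$. So it equals its constant term.

For (1), write $L(x)_\xi$ for the coefficient at a character $\xi$ of $V(\bk)\bs V(\ba)$. Suppose that $L(x)_\psi(1)=0$ for all $L$. We must show that $x$ dies in $J_{V,\psi}(\tau)$. Let $K_0\subset\tg_{m-1}(\bk_v)$ be a compact open subgroup fixing $x$. Choose a lattice $\Lambda\subset V(\bk_v)$ such that every character agreeing with $\psi_v$ on $\Lambda$ is $K_0$-conjugate to $\psi_v$. Put $x'=e_{\Lambda,\psi}x$. The Fourier expansion along $V$ reads
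\[
L(x')(1)=\sum_{\xi:\ \xi_v|_\Lambda=\psi_v|_\Lambda}L(x)_\xi(1).
\]
Each $\xi$ in the sum is the conjugate of $\psi$ by some $\gamma\in\GL_{m-1}(\bk)$, and then $L(x)_\xi(1)=L(x)_\psi(\gamma)$. By weak approximation in $R_{m-1}$, we can choose $\gamma$ with $\gamma_v$ in the image of $K_0$. So this value is a root of unity times $L'(x)_\psi(1)$, where $L'\in\mathcal L$ is the translate of $L$ by a lift of $\gamma^v$. It therefore vanishes. Hence $L(x')(1)=0$ for all $L$, and $x'=0$.
\end{proof}

\subsection{The orbit of an automorphic representation}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Theorem \ref{thm:general}, $\sco(\Pi_v)$ is a single partition $(p_1\ge p_2\ge\cdots)$. Let $\lambda$ list its parts in increasing order. By \eqref{eq:nonvan} and Proposition \ref{prop:vanish}, $\Pi_v$ has depth $p_1$, its highest derivative has depth $p_2$, and so on.

Start with the realization of $\Pi_v$. Apply Lemma \ref{lem:real}(1) $p_1-1$ times. At that point $V(\bk_v)$ acts trivially, so we may apply Lemma \ref{lem:real}(2). Repeat with $p_2$, and continue. We end with a realization of the nonzero space $J_{U,\psi_\lambda}(\Pi_v)$ by global $\lambda$-semi-Whittaker coefficients. Hence these coefficients do not vanish on $\Pi$.

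Gomez, Gourevitch and Sahi prove that if a degenerate Whittaker coefficient is nonzero on $\Pi$, then so is the coefficient along $U_2(\sco)$ for the same orbit $\sco$; see \cite[Theorem C]{GGS17}, and \cite{GGS21} for covers. So $\Pi$ has a nonzero coefficient attached to $\sco(\Pi_v)$.

Conversely, a nonzero coefficient attached to an orbit $\sco$ gives a nonzero functional on $J_{U_2(\sco),\psi_{U_2(\sco)}}(\Pi_v)$, so that $\sco\le\sco(\Pi_v)$. Thus $\sco(\Pi)=\sco(\Pi_v)$. Since $v$ was arbitrary, all finite components have the same orbit. The last assertion now follows from Theorem \ref{thm:general}(3).
\end{proof}

\end{document}
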